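\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Central and non-central limit theorems for Borel observables of the parabolic Anderson model with delta initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

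\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on $\R^d$ with $u(0)=\delta_0$, and let $U$ be the ratio of $u$ to the heat kernel. The noise is white in time, and its spatial covariance $f$ satisfies Dalang's condition and $\hat f\{0\}=0$. For three classes of $f$, Khoshnevisan, Nualart and Pu proved a CLT in total variation for the spatial averages of $U$. We prove a CLT for the spatial averages of $g(U)$, for every such $f$ and every Borel function $g$ for which $g(U)$ has $2+\varepsilon$ moments. The limit is nondegenerate when $\E[Ug'(U)]\ne0$, in a weak sense. In that case, for smooth $g$ and every $f$, we find the optimal total variation rate and the leading constant. For isotropic noise in dimension $d\ge3$, under a mild decay condition, the same rate holds with no regularity of $g$. When $\E[Ug'(U)]=0$, the limit can be non-Gaussian even if $f$ decreases rapidly.
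\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{parabolic Anderson model}
\begin{equation}\label{PAM}
\partial_tu=\tfrac12\Delta u+u\eta\quad\text{on }(0,\infty)\times\R^d,\qquad u(0)=\delta_0 .
\end{equation}
The noise $\eta$ is centered and Gaussian with covariance $\delta_0(t-s)f(x-y)$, where $f\neq0$ is a nonnegative, nonnegative-definite tempered measure. We put $\mu=(2\pi)^{-d}\hat f$ and assume throughout that
\begin{equation}\label{Dalang}
\int_{\R^d}\frac{\mu(\d\xi)}{1+|\xi|^2}<\infty\qquad\text{and}\qquad\mu\{0\}=0 .
\end{equation}
Let $\bm p_t$ be the heat kernel and $U(t,x)=u(t,x)/\bm p_t(x)$. Khoshnevisan, Nualart and Pu \cite[Theorems 1.1 and 1.2]{KNP} showed that $U(t,\cdot)$ is stationary and ergodic, and that each positive moment of $U$ is bounded on $(0,t]\times\R^d$.

Fix $t>0$ and abbreviate $U_x=U(t,x)$ and $U=U_0$. For a Borel function $g$ let
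\[
S_N(g)=\frac1{N^d}\int_{[0,N]^d}\big[g(U_x)-\E g(U)\big]\,\d x,\qquad
F_N(g)=\frac{S_N(g)}{\sqrt{\Var S_N(g)}},\qquad V_N=\Var S_N(\id).
\]
All our rates are expressed through
\[
\Lambda_N=\int_{\R^d}\frac{\mu(\d\xi)}{1+N|\xi|+|\xi|^2}\qquad(N>0).
\]
Note that $\Lambda_N$ decreases to $0$ and that $N\Lambda_N$ increases. With $Z$ a standard normal variable, the main result of \cite{KNP} (Theorems 1.3--1.5 there) reads
\begin{equation}\label{old}
\TV(F_N(\id),Z)\le C\sqrt{\Lambda_N},
\end{equation}
and it is proved in three cases:
\begin{itemize}
\item[\textbf{(A)}] $\int|\xi|^{-1}\mu(\d\xi)<\infty$, where $\Lambda_N\asymp N^{-1}$;
\item[\textbf{(B)}] $d=1$ and $f(\R)<\infty$, where $\Lambda_N\asymp N^{-1}\log N$;
\item[\textbf{(C)}] $f(\d x)=|x|^{-\beta}\d x$ with $0<\beta<2\wedge d$, where $\Lambda_N\asymp N^{-\beta}$, $N^{-1}\log N$ or $N^{\beta-2}$ according as $\beta<1$, $\beta=1$ or $\beta>1$.
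\end{itemize}

Our aim is to remove the restrictions on both $f$ and $g$. Let $\mathcal C^k$ be the class of $g\in C^k(0,\infty)$ such that $|g^{(j)}(v)|\le C(v^C+v^{-C})$ for $0\le j\le k$. It contains all powers, and also the logarithm, which gives the KPZ height function. We will see that $U$ has all negative moments, so for $g\in\mathcal C^2$ we may define
\[
a_1(g)=\E[Ug'(U)],\qquad a_2(g)=\E[U^2g''(U)].
\]
By \eqref{IBP} below, $|a_1(g)|\le C\|g(U)\|_2$. Hence $a_1$ extends by continuity to all Borel $g$ with $g(U)\in L^2(\Omega)$. Our first theorem needs no regularity of $g$, and nothing of $f$ beyond \eqref{Dalang}.

\begin{theorem}\label{th:CLT}
We have $V_N\asymp\Lambda_N$. If $g$ is Borel and $\E|g(U)|^p<\infty$ for some $p>2$, then, as $N\to\infty$,
\[
\|S_N(g)-a_1(g)S_N(\id)\|_2=o\big(\sqrt{\Lambda_N}\big)\qquad\text{and}\qquad
\frac{S_N(g)}{\sqrt{V_N}}\xrightarrow{\ \rm d\ }{\rm N}\big(0,a_1(g)^2\big).
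\]
\end{theorem}

For space-time white noise in dimension one, the CLT is due to Chen et al.\ \cite{CKNPdelta} when $g=\id$, and to Gu and Pu \cite{GuPu} when $g=\log$. Gu and Pu also argue by projecting on the first chaos, and their Remark 4.4 discusses the covariance of other observables. Functional CLTs are proved in \cite{BCW} for $g=\log$ with that noise, and in \cite{ZZL} for $g=\id$ with colored noise. The coefficient $a_1(g)$ occurs, in a different scaling regime, in Dunlap et al.\ \cite{DGRZ}.

The next theorem extends \eqref{old} to every $f$ and to nonlinear $g$, and identifies the leading term.

\begin{theorem}\label{th:smooth}
Let $g\in\mathcal C^2$ and $a_1(g)\neq0$. Then $\TV(F_N(g),Z)\le C\sqrt{\Lambda_N}$ for all large $N$. If $g\in\mathcal C^3$, then
\begin{equation}\label{exact}
\TV(F_N(g),Z)=\frac{1+4\e^{-3/2}}{2\sqrt{2\pi}}\,\Big|A_N+\frac{a_2(g)}{a_1(g)}A_N'\Big|\sqrt{V_N}+o\big(\sqrt{\Lambda_N}\big).
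\end{equation}
The numbers $A_N,A'_N$ are given by \eqref{AN}, do not depend on $g$, and satisfy $1\le A_N'\le A_N\le C$. Moreover, $A_N-A_N'\to0$ whenever
\begin{equation}\label{mild}
\int_{\R^d}\frac{\mu(\d\xi)}{N^2+|\xi|^2}=o(\Lambda_N).
\end{equation}
\end{theorem}

For $g(v)=v^q$ with $q>0$ we have $a_2/a_1=q-1>-1$, so the distance has exact order $\sqrt{\Lambda_N}$ for every $f$. For $g=\log$ we have $a_2/a_1=-1$. Condition \eqref{mild} holds in cases (A) and (B), and in case (C) if $\beta\le1$. In these cases, therefore, the averages of the KPZ height approach the normal law strictly faster than those of $U$.

We turn to rates for irregular $g$, such as the indicator functions that give excursion volumes. Here $g(U)$ need not be Malliavin differentiable. We write $d_{\rm W}$ for the $1$-Wasserstein distance.

\begin{theorem}\label{th:Borel}
Suppose that $f$ is invariant under rotations. Let $g$ be Borel, with $\E|g(U)|^p<\infty$ for some $p>2$ and $a_1(g)\ne0$.
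\begin{enumerate}
\item If $d\ge2$, then $d_{\rm W}(F_N(g),Z)\le C\sqrt{\Lambda_N}$ for all large $N$.
\item If $d\ge3$ and
\begin{equation}\label{decay}
\lim_{K\to\infty}\limsup_{N\to\infty}\Lambda_{KN}/\Lambda_N=0,
\end{equation}
then $\TV(F_N(g),Z)\le C\sqrt{\Lambda_N}$ for all large $N$.
\end{enumerate}
Furthermore, for such $f$ and $d\ge2$, the convergence in law in Theorem \ref{th:CLT} holds for every Borel $g$ with $\E[g(U)^2]<\infty$.
\end{theorem}

Condition \eqref{decay} holds in cases (A)--(C). So, for the isotropic noises of \cite{KNP} in dimension $d\ge3$, the bound \eqref{old} holds at its optimal rate for Borel observables, without even a third moment. The closest results that we know concern flat initial data. Chen et al.\ \cite{CKNPflat} bound the total variation distance for $C^2$ observables. Li and Milesis \cite{LM} obtain the rate $N^{-1/2}$ in Kolmogorov distance for Borel observables with $p>4$ moments, when $d=1$ and the noise is white. Our proof of part 2 integrates by parts along spatial translations. This differentiates the averaging window instead of $g$.

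The hypothesis $a_1(g)\neq0$ cannot be dropped.

\begin{theorem}\label{th:nonCLT}
Let $d\ge3$ and let $f$ be a radial Schwartz function. If $g\in\mathcal C^2$ and $a_1(g)=0$, then
\[
N S_N(g)\xrightarrow{\ \rm d\ }\frac{t\,c_f\,a_2(g)}2\sum_{i\ge1}\lambda_i(Z_i^2-1).
\]
Here $c_f=\int_0^\infty f(s,0,\dots,0)\,\d s$, the $Z_i$ are independent standard normal variables, and the $\lambda_i$ are the eigenvalues of the Hilbert--Schmidt kernel $|v-w|^{-1}$ on $[0,1]^d$.
\end{theorem}

For example, $g(v)=v-\log v$ has $a_1=0$ and $a_2=1$, so its limit is not Gaussian. Theorems \ref{th:CLT} and \ref{th:nonCLT} are analogues, for the non-Gaussian field $U(t,\cdot)$, of the theorems of Taqqu \cite{Taqqu} and Dobrushin and Major \cite{DM} for Hermite ranks one and two.

\begin{remark}
We do not know whether Theorem \ref{th:CLT} holds with $p=2$ for every $f$. For irregular $g$, we prove convergence in total variation only under the hypotheses of Theorem \ref{th:Borel}(2).
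\end{remark}

Section \ref{sec:pre} sets up the chaos expansion, and Section \ref{sec:coll} contains the basic estimates. Theorem \ref{th:CLT} is proved in Section \ref{sec:var}, Theorems \ref{th:smooth} and \ref{th:Borel} in Section \ref{sec:TV}, and Theorem \ref{th:nonCLT} in Section \ref{sec:non}. Three deterministic lemmas are deferred to the Appendix.

As for notation, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ and $\fint\d x$ is the average over $[0,N]^d$. The constants in $\lesssim$ and $\asymp$ may depend on $d,f,t$ and on fixed exponents, but never on $N$ or on space-time variables. They may depend on $g$ unless a norm of $g$ is displayed. Unless we say otherwise, $N$ is large.

\section{Preliminaries}\label{sec:pre}

\subsection{Wiener chaos and shears}

The noise on $(0,t)\times\R^d$ defines an isonormal process $W$ over the Hilbert space $\HH$ with inner product
\[
\langle h,k\rangle=\int_0^t\d s\int_{\R^d}\d y\int_{\R^d}f(\d w)\,h(s,y)k(s,y+w).
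\]
Since $f\ge0$, inner products and contractions can be bounded by bounding the kernels pointwise. We write $I_n$ for multiple integrals, $J_n$ for the projection on the $n$th chaos, $D$ for the Malliavin derivative, $D_hG=\langle DG,h\rangle$, and $\D^\infty=\bigcap_{k,p}\D^{k,p}$; see \cite{NP}. By hypercontractivity, the norms $\|\cdot\|_{k,p}$ with $p\ge2$ are all equivalent to $\|\cdot\|_2$ on a finite sum of chaoses.

The shears $(\theta_xh)(s,y)=h(s,y-sx/t)$ form a strongly continuous orthogonal group on $\HH$. They act on random variables through $\theta_xW(h)=W(\theta_xh)$. This action preserves laws, and commutes with $J_n$ and with composition by Borel functions. Put $\A_N=\fint\theta_x\,\d x$.

Let $B$ be a Brownian bridge from $0$ to $0$ on $[0,t]$ and let $B'$ be an independent copy. Expectation over bridges is denoted by $\EB$. For $z=((s_i,y_i))_{i\le n}$, let $\rho_n(z)$ be the density of $(B_{s_i})_{i\le n}$ at $(y_i)_{i\le n}$. For a bounded functional $\Psi$ of the bridge, define
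\[
M(\Psi)=\sum_{n\ge0}\frac1{n!}I_n(\rho_n^\Psi),\qquad
\rho_n^\Psi(z)=\rho_n(z)\,\EB[\Psi\mid B_{s_i}=y_i,\ i\le n].
\]
Iterating the mild form of \eqref{PAM} gives $U=M(1)$ and $U_x=\theta_xU$. Thus $S_N(g)=\A_N(g(U)-\E g(U))$.

The moment bound of \cite{KNP}, applied with covariance $\lambda f$, shows that $\sum_n\lambda^n\|J_nU(s,y)\|_2^2$ is bounded on $(0,t]\times\R^d$ for each $\lambda>0$. By hypercontractivity, these variables $U(s,y)$ are bounded in $\D^\infty$. Likewise $M(\Psi)\in\D^\infty$, because $|\rho_n^\Psi|\le\|\Psi\|_\infty\rho_n$.

By the Markov property of $B$, the series $D^n_zU=\sum_l I_l(\rho_{n+l}(z,\cdot))/l!$ factorizes over the $n+1$ time intervals cut out by $s_1,\dots,s_n$. Apart from $\rho_n(z)$, each factor is a space-time translate of some $U(s,y)$ with $s\le t$. Hence (compare \cite{KN})
\begin{equation}\label{DU}
D_z^nU=\rho_n(z)Y_z,\qquad\text{where the family $(Y_z)_z$ is bounded in }\D^\infty .
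\end{equation}

If a function $h\in\HH$ satisfies $\int_0^t\||h(s)|*f\|_\infty\d s<\infty$, then $\ell_h=\int_0^t(h(s)*f)(B_s)\,\d s$ is bounded. Contracting the kernels $\rho_n^\Psi$ with $h$ gives
\begin{equation}\label{DM}
D_hM(\Psi)=M(\ell_h\Psi),\qquad \E\big[M(\Psi)\e^{W(h)-\|h\|^2/2}\big]=\EB[\Psi\e^{\ell_h}].
\end{equation}

The first chaos of $S_N(\id)$ is $W(h_N)$, where $h_N=\A_N\rho_1$. With $\Pi_r=r^{-d}\bm1_{[0,r]^d}$ we have $h_N(s)=\bm p_{s(t-s)/t}*\Pi_{Ns/t}$. We also set $m_N(s)=\|h_N(s)*f\|_\infty$ and
\[
\gamma(x)=\int_{\R^d}\frac{(1+|\xi|^2)\,\mu(\d\xi)}{(1+|\xi|^2)^2+(x\cdot\xi/t)^2},\qquad
\Lambda_{N,m}=\frac1{N^d}\int_{[-N,N]^d}\gamma(x)^m\,\d x .
\]
The function $\gamma$ is bounded. Lemmas \ref{A:gamma} and \ref{A:h} show that
\begin{equation}\label{det}
\Lambda_{N,1}\lesssim\Lambda_N,\qquad\Lambda_{N,2}=o(\Lambda_N),\qquad
\|h_N\|^2\asymp\int_0^tm_N(s)\,\d s\asymp\Lambda_N .
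\end{equation}

\subsection{The Malliavin--Stein method}

For centered $F\in\D^{1,2}$ put $\bar F=\sum_{n\ge1}n^{-1}J_nF$ and $\Gamma=\langle DF,D\bar F\rangle$. Then $\E[FX]=\E\langle DX,D\bar F\rangle$ for all $X\in\D^{1,2}$. Stein's method and the Poincar\'e inequality \cite[Chapter 5]{NP} give, for $F\in\D^{2,4}$,
\begin{equation}\label{Stein}
\TV(F,Z)\vee d_{\rm W}(F,Z)\le2\E|1-\Gamma|\le2|1-\E F^2|+2\big(\E\|D\Gamma\|^2\big)^{1/2}.
\end{equation}

\section{Collision estimates and nondegeneracy}\label{sec:coll}

For $\varepsilon>0$ let $f_\varepsilon=\bm p_\varepsilon*f$ and $L_x^\varepsilon=\int_0^tf_\varepsilon(B'_s-B_s+sx/t)\,\d s$.

\begin{lemma}\label{lem:coll}
For each $n\ge1$, $\EB[(L_x^\varepsilon)^n]\lesssim\gamma(x)^n$, uniformly in $\varepsilon$.
\end{lemma}

\begin{proof}
Let $b$ be a Brownian motion, $v=x/t$ and $y\in\R^d$. By Fourier inversion,
\[
\sum_\pm\int_0^\infty\e^{-s}\,\EB f_\varepsilon(y+\sqrt2b_s\pm sv)\,\d s
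=\int\frac{2(1+|\xi|^2)\e^{iy\cdot\xi-\varepsilon|\xi|^2/2}}{(1+|\xi|^2)^2+(v\cdot\xi)^2}\,\mu(\d\xi)\le2\gamma(x).
\]
Both summands are nonnegative, and the bound is uniform in $y$. Ordering the time variables and using the Markov property, we get
\[
\EB\Big(\int_0^{t/2}f_\varepsilon(y+\sqrt2b_s\pm sv)\,\d s\Big)^n\le n!\,\big(2\e^{t/2}\gamma(x)\big)^n.
\]
Now $B'-B$ has the law of $\sqrt2B$. On $[0,t/2]$, the law of $B$ has density at most $2^{d/2}$ with respect to that of $b$. This bounds the part of $L_x^\varepsilon$ coming from $[0,t/2]$. The other part is bounded after time reversal, with $y=x$ and the minus sign.
\end{proof}

Define $\bar\rho_n(z)=\sum_\pi\prod_{I\in\pi}\rho_{|I|}(z_I)$, where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Given a multigraph without loops, place at each vertex a symmetric kernel whose order is the degree of that vertex. The \emph{contraction} along the graph is the number obtained by pairing arguments along each edge with the inner product of $\HH$.

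\begin{lemma}\label{lem:graph}
Fix a multigraph without loops on $n$ vertices, with degrees $n_1,\dots,n_n$. The contraction of the kernels $\theta_{x_i}\bar\rho_{n_i}$ is $\lesssim\prod_{\text{\rm edges }ij}\gamma(x_i-x_j)$. If the graph is connected, the contraction of the kernels $\A_N\bar\rho_{n_i}$ is $\lesssim\Lambda_N^{n-1}$.
\end{lemma}

\begin{proof}
Choose a partition at each vertex and attach an independent bridge to each block. With $f_\varepsilon$ in place of $f$, the corresponding term is the $\EB$-expectation of a product over the edges. As there are no loops, the factor of an edge $ij$ involves two independent bridges, so it has the law of $L^\varepsilon_{x_i-x_j}$. H\"older's inequality and Lemma \ref{lem:coll} give the first bound, uniformly in $\varepsilon$. For fixed distinct times, the space integral is the integral of a nondegenerate Gaussian density against a tensor power of $f_\varepsilon$, so it converges as $\varepsilon\to0$. Fatou's lemma in the time variables gives the bound for $f$.

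For the second claim, bound $\gamma$ by a constant on the edges outside a spanning tree. Then integrate out the leaves one at a time, using $\Lambda_{N,1}\lesssim\Lambda_N$.
\end{proof}

As a first consequence, if $G\in\D^{m,2}$ and $\|D_z^mG\|_2\le K\bar\rho_m(z)$, then
\begin{equation}\label{tail}
\sum_{n\ge m}\big|\E[J_nG\cdot\theta_xJ_nG]\big|\le K^2\langle\bar\rho_m,\theta_x\bar\rho_m\rangle\lesssim K^2\gamma(x)^m .
\end{equation}
Indeed, the $n$th expectation equals $\frac{(n-m)!}{n!}\E\langle J_{n-m}D^mG,J_{n-m}D^m\theta_xG\rangle$, and one applies the Cauchy--Schwarz inequality in $(n,\omega)$ for fixed space-time arguments.

The proof of the next lemma adapts Talagrand's convexity argument, which Moreno Flores \cite{MF} used for the stochastic heat equation.

\begin{lemma}\label{lem:neg}
The variables $U$ and $D_{\rho_1}U$ are positive and have negative moments of all orders.
\end{lemma}

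\begin{proof}
By \eqref{DM}, both have the form $M(\Psi)$ with $\Psi$ positive and bounded, namely $\Psi=1$ and $\Psi=\ell_{\rho_1}$. Take an orthonormal basis $(k_j)$ of $\HH$ made of smooth functions with compact support. By \eqref{DM}, the conditional expectation of $M(\Psi)$ given $w=(W(k_j))_{j\le n}$ is
\[
M_n(w)=\EB\Big[\Psi\exp\sum_{j\le n}\big(\ell_{k_j}w_j-\tfrac12\ell_{k_j}^2\big)\Big].
\]
So $\log M_n$ is convex. Also $\E M_n=\EB\Psi=:2c>0$, and $M_n$ is bounded in $\D^{1,2}$. By the Paley--Zygmund and Chebyshev inequalities, there is $K$ such that the Gaussian measure of $O_n=\{M_n\ge c,\ |\nabla M_n|\le K\}$ is bounded below uniformly in $n$. Convexity yields
\[
\log M_n(w)\ge\log c-(K/c)\operatorname{dist}(w,O_n).
\]
By Gaussian concentration, $\operatorname{dist}(w,O_n)$ has sub-Gaussian tails uniformly in $n$. Hence $\sup_n\E M_n^{-q}<\infty$ for all $q>0$. Martingale convergence and Fatou's lemma finish the proof.
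\end{proof}

It follows that $1/D_{\rho_1}U\in\D^\infty$. For $g\in C_c^\infty(\R)$ and $Y\in\D^\infty$, Gaussian integration by parts gives $\E[g'(U)Y]=\E[g(U)(W(\rho_1)-D_{\rho_1})(Y/D_{\rho_1}U)]$. Iterating,
\begin{equation}\label{IBP}
\big|\E[g^{(j)}(U)Y]\big|\lesssim\|g(U)\|_2\,\|Y\|_{j,4}.
\end{equation}

Call $G$ \emph{$k$-dominated} if, for every $p$, $G\in\D^{k,p}$ and $\|D_z^jG\|_p\lesssim\bar\rho_j(z)$ for $1\le j\le k$.

\begin{lemma}\label{lem:dom}
If $g\in\mathcal C^k$, then $g(U)$ is $k$-dominated. For every Borel $g$ and all $n,j\ge1$ and $p\ge2$,
\[
\|D^j_zJ_ng(U)\|_p\lesssim\|g(U)\|_2\,\bar\rho_j(z),\qquad
\big|\E[J_ng(U)\,J_ng(U_x)]\big|\lesssim\|g(U)\|_2^2\,\gamma(x)^n .
\]
\end{lemma}

\begin{proof}
The chain rule and \eqref{DU} give
\[
D_z^jg(U)=\sum_\pi g^{(|\pi|)}(U)\prod_{I\in\pi}\rho_{|I|}(z_I)Y_{z_I}.
\]
By truncation and Lemma \ref{lem:neg}, this formula holds for $g\in\mathcal C^k$ and $j\le k$, which proves the first claim.

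Next let $g\in C_c^\infty$ and $j\le n$, and let $Q$ be a unit vector of the chaos of order $n-j$. The variables $Q\prod_IY_{z_I}$ are bounded in $\D^\infty$, so \eqref{IBP} gives $|\E[QD_z^jg(U)]|\lesssim\|g(U)\|_2\bar\rho_j(z)$. Since $D_z^jJ_n=J_{n-j}D^j_z$, the first bound follows by hypercontractivity. It extends to Borel $g$ by density. The second bound follows from \eqref{tail} with $G=J_ng(U)$ and $m=n$.
\end{proof}

\section{Asymptotic variance: proof of Theorem \ref{th:CLT}}\label{sec:var}

\subsection{A covariance inequality for Borel observables}

Lemma \ref{lem:dom} controls each chaos of $g(U)$ separately. We now control the whole tail
\[
c_m(g,x)=\sum_{n\ge m}\E[J_ng(U)\,J_ng(U_x)].
\]
The smoothing step is a regularization argument of the kind developed by Bally, Caramellino and Poly \cite{BCP}.

\begin{proposition}\label{pr:cov}
For $p>2$, $m\ge1$ and Borel $g$, we have $|c_m(g,x)|\lesssim\|g(U)\|_p^2\,\gamma(x)^m$. Consequently, for all $N>0$,
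\begin{equation}\label{high}
\Big\|\sum_{n\ge m}J_nS_N(g)\Big\|_2^2\lesssim\|g(U)\|_p^2\,\Lambda_{N,m}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(x)$. We may assume that $\gamma\le1$.

\emph{Step 1: localization.} Let $x_0=0$, $x_1=x$ and $\Sigma_{ij}=D_{\theta_{x_i}\rho_1}U_{x_j}$. The entries $\Sigma_{ij}$, and by Lemma \ref{lem:neg} also $1/\Sigma_{00}$ and $1/\Sigma_{11}$, are bounded in $\D^\infty$ uniformly in $x$. By \eqref{DU} and Lemma \ref{lem:graph}, $\|\Sigma_{01}\|_q\lesssim\gamma$ for all $q$.

Put $R=\Sigma_{01}\Sigma_{10}/(\Sigma_{00}\Sigma_{11})$ and $\psi=\chi(R)$, where $\chi$ is smooth, equals $1$ on $[-\frac14,\frac14]$ and vanishes off $[-\frac12,\frac12]$. Then $\P(\psi\ne1)\lesssim\gamma^q$ for all $q$. On $\{|R|\le\frac12\}$, the matrix $\Sigma^{-1}$ agrees with a matrix that is bounded in $\D^\infty$: replace $1/(1-R)$ in Cramer's rule by a smooth, compactly supported function of $R$. On that event,
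\[
\partial_j\Phi(U_0,U_x)=\sum_i(\Sigma^{-1})_{ji}\,D_{\theta_{x_i}\rho_1}[\Phi(U_0,U_x)],\qquad\Phi\in C_c^\infty(\R^2).
\]
We integrate by parts repeatedly. Every term that arises contains $\chi$ or one of its derivatives at $R$, and so vanishes off that event. For each multi-index $\alpha$ we obtain, uniformly in $x$,
\begin{equation}\label{IBP2}
\big|\E[\psi\,\partial^\alpha\Phi(U_0,U_x)]\big|\lesssim\|\Phi\|_\infty .
\end{equation}

\emph{Step 2: bounded $g$.} We claim that for every integer $l\ge1$,
\begin{equation}\label{bdd}
|c_l(g,x)|\lesssim\|g\|_\infty^2\,\gamma^{l/3}.
\end{equation}
By approximation, assume that $g\in C_c^\infty(\R)$ and $|g|\le1$. No constant in this step depends on $g$. Define
\[
\Theta(v,w)=\E[\psi\,g(U_0+v)g(U_x+w)]-\sum_{0\le n<l}\E[J_ng(U_0+v)\,J_ng(U_x+w)].
\]
By \eqref{IBP2} and \eqref{IBP}, each derivative of $\Theta$ is bounded uniformly in $g$ and $x$.

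Let $\zeta$ be a Schwartz function on $\R$ with integral $1$ whose other moments all vanish. For $\tau\le1$ let $\zeta_\tau=\tau^{-1}\zeta(\cdot/\tau)$. Taylor's formula gives $|\Theta(0)-(\Theta*\zeta_\tau^{\otimes2})(0)|\lesssim\tau^l$. Removing $\psi$ costs $O(\gamma^l)$, so
\[
\Theta(0)=c_l(g,x)+O(\gamma^l),\qquad(\Theta*\zeta_\tau^{\otimes2})(0)=c_l(g*\zeta_\tau,x)+O(\gamma^l).
\]
The first $l$ derivatives of $g*\zeta_\tau$ are $O(\tau^{-l})$. Thus the chain rule and \eqref{tail} give $|c_l(g*\zeta_\tau,x)|\lesssim\tau^{-2l}\gamma^l$. The choice $\tau=\gamma^{1/3}$ proves \eqref{bdd}.

\emph{Step 3: truncation.} Assume that $\|g(U)\|_p=1$. Let $K=\gamma^{-2m/(p-2)}$ and $g_K=g\bm1_{\{|g|\le K\}}$. Then $\|(g-g_K)(U)\|_2\le K^{1-p/2}=\gamma^m$. For $l>m$ large enough in terms of $m$ and $p$, \eqref{bdd} gives
\[
|c_l(g,x)|\le2\gamma^m+CK^2\gamma^{l/3}\lesssim\gamma^m .
\]
The terms with $m\le n<l$ are bounded by Lemma \ref{lem:dom}.
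\end{proof}

\subsection{Factorization of derivatives}

The next lemma says that moving the noise in an averaged direction acts on $U_x$ almost as multiplication by a constant. This is the source of the coefficients $a_1$ and $a_2$.

\begin{lemma}\label{lem:fact}
Fix a function $k$ with $|k|\lesssim\rho_1$, and let $w_N=\A_Nk$. For each $j\ge1$,
\[
\fint\big\|D^j_{w_N}U_x-U_x\,\E[D^j_{w_N}U_x]\big\|_2^2\,\d x=o(\Lambda_N^{2j}).
\]
\end{lemma}

\begin{proof}
By \eqref{DM}, $D^j_{w_N}U_x=\theta_xM(\ell_{N,x}^j)$, where
\begin{equation}\label{ell}
\ell_{N,x}=\int_0^t(w_N(s)*f)(B_s+sx/t)\,\d s .
\end{equation}
Let $\ell^{(\delta)}_{N,x}$ be the same integral with $B_s$ replaced by $0$ for $s>\delta$. Both are $O(\Lambda_N)$ by \eqref{det}. With $r=Ns/t$ we have $w_N(s)=k(s)*\Pi_r$. Since $\rho_1(s)*f$ is even,
\begin{align*}
&\fint\big|(w_N(s)*f)(y+sx/t)-(w_N(s)*f)(sx/t)\big|\,\d x\\
&\qquad\lesssim\int|\Pi_r(y+v)-\Pi_r(v)|\,(\Pi_r*\rho_1(s)*f)(v)\,\d v\lesssim\frac{|y|}r\,m_N(s).
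\end{align*}
Because $\EB|B_s|\lesssim\sqrt s$, it follows that
\begin{equation}\label{early}
\fint\EB\big|\ell_{N,x}-\ell_{N,x}^{(\delta)}\big|\,\d x\lesssim\frac{\Lambda_N}{N\sqrt\delta}.
\end{equation}

Next we need a second moment formula. In Fourier variables, $\EB[L_0^\varepsilon L_0^{\varepsilon'}]$ is the integral of a positive function that increases as $\varepsilon,\varepsilon'\downarrow0$. Together with Lemma \ref{lem:coll}, this shows that $L^\varepsilon_0$ converges in every $L^n$ to a limit $L$. Monotone convergence in Fourier variables gives $\|\rho_n^\Psi\|^2=\EB[\Psi(B)\Psi(B')L^n]$. Summing over $n$,
\[
\E[M(\Psi)^2]=\EB[\Psi(B)\Psi(B')\e^L],\qquad\EB\e^L=\E U^2<\infty .
\]

Let $\Psi_{N,x}=\Lambda_N^{-j}(\ell_{N,x}^j-\EB\ell_{N,x}^j)$. We must prove that $\fint\EB[\Psi_{N,x}(B)\Psi_{N,x}(B')\e^L]\,\d x\to0$. Define $\tilde\Psi_{N,x}$ in the same way from $\ell^{(1/N)}_{N,x}$. Both families are uniformly bounded, and $\fint\EB|\Psi_{N,x}-\tilde\Psi_{N,x}|\,\d x\to0$ by \eqref{early}. Since $\e^L$ is integrable, we may replace $\Psi$ by $\tilde\Psi$.

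Let $\mathcal G_\delta=\sigma(B_s,B'_s:s\le\delta)$. The product $\tilde\Psi_{N,x}(B)\tilde\Psi_{N,x}(B')$ is centered and $\mathcal G_{1/N}$-measurable. Hence
\[
\big|\EB[\tilde\Psi_{N,x}(B)\tilde\Psi_{N,x}(B')\e^L]\big|\lesssim\EB\big|\EB[\e^L\mid\mathcal G_{1/N}]-\EB\e^L\big|.
\]
The right side tends to $0$ by reverse martingale convergence and Blumenthal's zero-one law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CLT}]
We first show that, whenever $g(U)\in L^2$,
\begin{equation}\label{first}
\|J_1S_N(g)-a_1(g)W(h_N)\|_2^2=o(\Lambda_N).
\end{equation}
By Lemma \ref{lem:dom} and \eqref{det}, the left side is $\lesssim\|g(U)\|_2^2\Lambda_N$. So we may assume that $g\in C_c^\infty$. The left side is then $\|w_N\|^2$, where $w_N=\A_Nk$ and $k=\E[g'(U)(DU-U\rho_1)]$. We have $|k|\lesssim\rho_1$, and Lemma \ref{lem:fact} gives
\[
\|w_N\|^2=\fint\langle\theta_xk,w_N\rangle\,\d x=\fint\E\big[g'(U_x)\big(D_{w_N}U_x-U_x\,\E[D_{w_N}U_x]\big)\big]\,\d x=o(\Lambda_N).
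\]
This proves \eqref{first}. If $g(U)\in L^p$ with $p>2$, then \eqref{high} with $m=2$ and \eqref{det} yield
\begin{equation}\label{red}
\|S_N(g)-a_1(g)W(h_N)\|_2^2=o(\Lambda_N).
\end{equation}
Since $a_1(\id)=1$, we get $V_N\sim\|h_N\|^2\asymp\Lambda_N$. The other assertions follow from \eqref{red}, because $W(h_N)$ is Gaussian.
\end{proof}

\section{Total variation distance}\label{sec:TV}

We start with a second order Poincar\'e estimate, in the spirit of \cite{Vidotto,CKNPflat}.

\begin{lemma}\label{lem:Gamma}
Let $G$ be centered and $2$-dominated, and let $F=\A_NG/\sigma_N$ with $\sigma_N^2\asymp\Lambda_N$. Then $\E\|D\Gamma\|^2\lesssim\Lambda_N$.
\end{lemma}

\begin{proof}
If $(P_r)$ is the Ornstein--Uhlenbeck semigroup, then $D_z^j\bar G=\int_0^\infty\e^{-jr}P_rD^j_zG\,\d r$. So $\bar G$ is $k$-dominated whenever $G$ is, and then
\begin{equation}\label{DF}
\|D^j_zF\|_p+\|D^j_z\bar F\|_p\lesssim\Lambda_N^{-1/2}(\A_N\bar\rho_j)(z),\qquad1\le j\le k.
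\end{equation}
Now $D\Gamma=\langle D^2F,D\bar F\rangle+\langle DF,D^2\bar F\rangle$. By H\"older's inequality, $\E\|D\Gamma\|^2$ is at most $C\Lambda_N^{-2}$ times the contraction along a path with four vertices. This contraction is $O(\Lambda_N^3)$ by Lemma \ref{lem:graph}.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}

The upper bound follows from \eqref{Stein}, \eqref{red} and Lemmas \ref{lem:dom} and \ref{lem:Gamma}. For \eqref{exact}, let $g\in\mathcal C^3$ and assume without loss of generality that $a_1=a_1(g)>0$. Write
\[
F=F_N(g),\qquad e=h_N/\|h_N\|,\qquad Z_N=W(e),\qquad\kappa_N=\E[D_e^2F].
\]
With $\ell_{N,x}$ as in \eqref{ell} for $w_N=h_N$, define
\begin{equation}\label{AN}
A_N=\|h_N\|^{-4}\fint\EB[\ell_{N,x}^2]\,\d x,\qquad A_N'=\|h_N\|^{-4}\fint(\EB\ell_{N,x})^2\,\d x .
\end{equation}
We have $\fint\EB\ell_{N,x}\,\d x=\|h_N\|^2$ and $0\le\ell_{N,x}\lesssim\Lambda_N$. Hence $1\le A'_N\le A_N\le C$.

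\emph{Step 1: the value of $\kappa_N$.} By Lemma \ref{lem:fact} and the bound $\|D_{h_N}U_x\|_4\lesssim\Lambda_N$,
\begin{align*}
\E[D_{h_N}^2S_N(g)]&=\fint\E\big[g'(U_x)D^2_{h_N}U_x+g''(U_x)(D_{h_N}U_x)^2\big]\d x\\
&=(a_1A_N+a_2A_N')\|h_N\|^4+o(\Lambda_N^2).
\end{align*}
Therefore
\begin{equation}\label{kappa}
\kappa_N=\big(A_N+(a_2/a_1)A'_N\big)\sqrt{V_N}+o\big(\sqrt{\Lambda_N}\big).
\end{equation}

\emph{Step 2: conditioning on $Z_N$.} By \eqref{DF} and Lemma \ref{lem:graph},
\[
\E\|D^2F\|^2\lesssim\frac{\Lambda_{N,2}}{\Lambda_N}\to0,\qquad
\E\|DD_eF\|^2+\E\|DD_e\bar F\|^2\lesssim\Lambda_N,\qquad\|D_e^2\Gamma\|_2\lesssim\Lambda_N .
\]
The first bound comes from a double edge, and the other two from trees with four vertices. The first bound and \eqref{red} show that $F-Z_N$ and $\bar F-Z_N$ tend to $0$ in $\D^{1,2}$. The second then gives
\[
\E[D_e\Gamma]=\E[D_e^2F]+\E[D_e^2\bar F]+o\big(\sqrt{\Lambda_N}\big)=\tfrac32\kappa_N+o\big(\sqrt{\Lambda_N}\big).
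\]
In the Hermite expansion of $\E[\Gamma-1\mid Z_N]$, the constant term is zero, the linear term is $\E[D_e\Gamma]Z_N$, and the rest has norm at most $\|D^2_e\Gamma\|_2$. Thus the variables
\[
Y_N=\Lambda_N^{-1/2}\big(\Gamma-1-\tfrac32\kappa_NF\big)
\]
are bounded in $\D^{1,2}$ and satisfy $\E[\phi(F)Y_N]\to0$ for each bounded Lipschitz function $\phi$.

\emph{Step 3: bounded test functions.} Consider the signed measures $\nu_N=\E[Y_N\Gamma;\,F\in\cdot\,]$. For $\phi\in C_c^1$, duality gives
\[
\Big|\int\phi'\,\d\nu_N\Big|=\big|\E[\phi(F)(FY_N-\langle DY_N,D\bar F\rangle)]\big|\lesssim\|\phi\|_\infty .
\]
So the $\nu_N$ have densities of uniformly bounded variation. Since $\|\Gamma-1\|_2\to0$, Step 2 shows that $\nu_N\to0$ as distributions. By Helly's theorem, the densities tend to $0$ in $L^1_{\rm loc}$. Moreover, $|\nu_N|([-K,K]^c)\le\|Y_N\|_2(\|\Gamma-1\|_2+1/K)$. Hence $|\nu_N|(\R)\to0$, and so
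\begin{equation}\label{unif}
\sup_{|\phi|\le1}|\E[\phi(F)Y_N]|\to0 .
\end{equation}

Let $\phi$ be continuous with $|\phi|\le1$. The bounded solution of Stein's equation $\varphi'(v)-v\varphi(v)=\phi(v)-\E\phi(Z)$ satisfies $|\varphi'|\le4$. Use \eqref{unif}, and then $\TV(F,Z)\to0$ together with $\E F^2=1$. Uniformly in $\phi$, we get
\begin{align*}
\E\phi(F)-\E\phi(Z)=\E[\varphi'(F)(1-\Gamma)]
&=-\tfrac32\kappa_N\E[Z\varphi'(Z)]+o\big(\sqrt{\Lambda_N}\big)\\
&=\tfrac12\kappa_N\E[\phi(Z)(Z^3-3Z)]+o\big(\sqrt{\Lambda_N}\big).
\end{align*}
The last line is Gaussian integration by parts. Therefore $\TV(F,Z)=\frac14|\kappa_N|\,\E|Z^3-3Z|+o(\sqrt{\Lambda_N})$. Since $\E|Z^3-3Z|=2(1+4\e^{-3/2})/\sqrt{2\pi}$, formula \eqref{exact} follows from \eqref{kappa}.

\emph{Step 4: the case \eqref{mild}.} The quantity $\ell^{(0)}_{N,x}$ is deterministic. For $K\ge1$, use \eqref{early} with $\delta=K/N^2$, and then \eqref{mN}:
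\[
A_N-A_N'\lesssim\frac1{\Lambda_N}\fint\EB\big|\ell_{N,x}-\ell^{(0)}_{N,x}\big|\,\d x
\lesssim\frac1{\sqrt K}+\frac1{\Lambda_N}\int_0^{\delta}m_N(s)\,\d s
\lesssim\frac1{\sqrt K}+\frac K{\Lambda_N}\int\frac{\mu(\d\xi)}{N^2+|\xi|^2}.
\]
Let $N\to\infty$ and then $K\to\infty$.\qed

\subsection{Proof of Theorem \ref{th:Borel}}

Let $\nabla=(\partial_1,\dots,\partial_d)$ denote the generator of the group $v\mapsto\theta_{Nv}$ on $L^2(\Omega)$. Each $\partial_i$ is skew-symmetric. Since $\theta_x$ commutes with composition, the chain rule holds for $C^1$ functions with bounded gradient. The following lemma uses this flow to upgrade an $L^2$ approximation to one in total variation. The idea of studying a law along the orbits of a group goes back to the stratification method \cite{DLS}.

\begin{lemma}\label{lem:shift}
Let $0<\varepsilon<1$. Let $X$ and $\Delta$ be in the domain of $\nabla$, and put $T=\nabla X$. Suppose that
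\begin{enumerate}
\item[\rm(a)] $\|\Delta\|_2\le C_0\varepsilon^2$ and $\|\nabla\Delta\|_2\le C_0\varepsilon$;
\item[\rm(b)] for each $K\ge1$ there is a random vector $T^K$ in the domain of $\nabla$ with $\|T-T^K\|_4\le C_0K^{-1/2}$ and $\|\nabla T^K\|_{12}\le C_0K^{1/2}$;
\item[\rm(c)] $\P(|T|\le r)\le C_0r^3$ for all $r\ge\varepsilon^{1/3}$.
\end{enumerate}
Then $\TV(X+\Delta,X)\le C\varepsilon$, where $C$ depends only on $C_0$ and $d$.
\end{lemma}

\begin{proof}
Let $\phi$ be continuous with $|\phi|\le1$, and let $\Phi'=\phi$. For any random vector $R$ in the domain of $\nabla$,
\begin{align*}
\phi(X+\Delta)-\phi(X)={}&[\phi(X+\Delta)-\phi(X)](1-R\cdot T)\\
&+R\cdot\nabla[\Phi(X+\Delta)-\Phi(X)]-\phi(X+\Delta)\,R\cdot\nabla\Delta .
\end{align*}
Taking expectations and using skew-symmetry, we find that
\begin{equation}\label{three}
|\E\phi(X+\Delta)-\E\phi(X)|\le2\E|1-R\cdot T|+\E|\Delta\,\nabla\!\cdot\!R|+\E|R\cdot\nabla\Delta| .
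\end{equation}

We take for $R$ a version of $T/|T|^2$ that is smoothed more strongly where $T$ is small. Let $r_j=2^{-j}$ for $0\le j\le J$, where $\varepsilon^{1/3}\le r_J<2\varepsilon^{1/3}$. Choose a smooth $\chi:\R^d\to[0,1]$ that vanishes for $|y|\le\frac12$ and equals $1$ for $|y|\ge1$. Set $\chi_0=\chi$, and $\chi_j(y)=\chi(y/r_j)-\chi(y/r_{j-1})$ for $j\ge1$. The functions $R_j(y)=\chi_j(y)y/|y|^2$ are $O(r_j^{-1})$ and their derivatives are $O(r_j^{-2})$. Define
\[
R=\sum_{j=0}^JR_j(T_j),\qquad\text{where }T_j=T^{K_j}\text{ and }K_j=(r_j/\varepsilon)^2 .
\]
Then $\|T-T_j\|_4\lesssim\varepsilon/r_j$ and $\|\nabla T_j\|_{12}\lesssim r_j/\varepsilon$. Let $E_0=\Omega$, and $E_j=\{|T|\wedge|T_j|\le2r_j\}$ for $j\ge1$. Since $\varepsilon\le r_j^3$, for $j\ge1$ we have
\[
\P(E_j)\le\P(|T|\le3r_j)+\P(|T-T_j|>r_j)\lesssim r_j^3+(\varepsilon/r_j^2)^4\lesssim r_j^3 .
\]
Observe that
\[
1-R\cdot T=1-\chi(T/r_J)+\sum_j\big[\chi_j(T)-\chi_j(T_j)+R_j(T_j)\cdot(T_j-T)\big].
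\]
The $j$th summand vanishes off $E_j$, as do the $j$th terms of $R$ and $\nabla\!\cdot\!R$. H\"older's inequality now gives
\begin{align*}
\E|1-R\cdot T|&\lesssim r_J^3+\sum_jr_j^{-1}\,\frac\varepsilon{r_j}\,\P(E_j)^{3/4}\lesssim\varepsilon+\varepsilon\sum_jr_j^{1/4},\\
\E|\Delta\,\nabla\!\cdot\!R|&\lesssim\varepsilon^2\sum_jr_j^{-2}\,\frac{r_j}\varepsilon\,\P(E_j)^{5/12}\lesssim\varepsilon\sum_jr_j^{1/4},\\
\E|R\cdot\nabla\Delta|&\lesssim\varepsilon\sum_jr_j^{-1}\,\P(E_j)^{1/2}\lesssim\varepsilon\sum_jr_j^{1/2}.
\end{align*}
So the right side of \eqref{three} is $O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Borel}, part 1]
Write $F=F_N(g)$, $X=\sum_{n\le d}J_nF$, $\Delta=F-X$ and $\varepsilon=\sqrt{\Lambda_N}$. By \eqref{high} and Lemma \ref{A:gamma}(3),
\begin{equation}\label{Delta}
1-\E X^2=\|\Delta\|_2^2\lesssim\Lambda_N^{d-1}.
\end{equation}
By Lemma \ref{lem:dom}, $\sum_{n=1}^dJ_ng(U)$ is $2$-dominated. For $d\ge2$, \eqref{Stein} and Lemma \ref{lem:Gamma} therefore give
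\begin{equation}\label{X}
\TV(X,Z)+d_{\rm W}(X,Z)\lesssim\varepsilon .
\end{equation}
It remains to note that $d_{\rm W}(F,X)\le\|\Delta\|_2\lesssim\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Borel}, part 2]
In view of \eqref{X}, it suffices to check the hypotheses of Lemma \ref{lem:shift}. For $m\in\{1,2,d+1\}$, let $G_m=\sum_{n\ge m}J_ng(U)/\sqrt{\Var S_N(g)}$. Let $\nu_m$ be the spectral measure of the stationary field $v\mapsto\theta_{Nv}G_m$. Rotations of the noise fix $U$ and commute with $J_n$, so $\nu_m$ is rotation invariant.

Let $r\ge1$. We have $|\hat\Pi_1(k/r)|\gtrsim1$ for $|k|\le r$, and $\Lambda_{N/r}\lesssim1\wedge r\Lambda_N$. So \eqref{high} and Lemma \ref{A:gamma}(3), applied at scale $N/r$, give
\[
\nu_m\{|k|\le r\}\lesssim\|\A_{N/r}G_m\|_2^2\lesssim\Lambda_N^{-1}(1\wedge r\Lambda_N)^{m\wedge d}.
\]
The variable $\A_NG_m=\sum_{n\ge m}J_nF$ has spectral measure $\tilde\nu_m=|\hat\Pi_1|^2\nu_m$, of mass at most $1$. By Lemma \ref{A:box} and $d\ge3$,
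\begin{equation}\label{shell}
\tilde\nu_m\{r/2<|k|\le r\}\lesssim r^{-4}\Lambda_N^{-1}(1\wedge r\Lambda_N)^{m\wedge d}.
\end{equation}
For $r=1$ the same bound holds for the whole unit ball. We now multiply \eqref{shell} by powers of $r$ and sum over $r=1,2,4,\dots$

(a) The case $m=d+1$ gives $\|\nabla\Delta\|_2^2=\int|k|^2\d\tilde\nu_{d+1}\lesssim\Lambda_N$. In particular, $\Delta$ is in the domain of $\nabla$. Also $\|\Delta\|_2\lesssim\varepsilon^2$ by \eqref{Delta}.

(b) The spectral measure of $X$ is at most $\tilde\nu_1$, for which the bound in \eqref{shell} is at most $r^{-3}$. So $T=\nabla X$ exists. Let $T^K$ be its spectral projection on $\{|k|\le K\}$. Then $\|T-T^K\|_2^2\lesssim1/K$ and $\|\nabla T^K\|_2^2\lesssim K$. These variables lie in the sum of the first $d$ chaoses, so hypercontractivity gives (b).

(c) Write $T=\nabla J_1F+T'$. The case $m=2$ and hypercontractivity give
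\[
\|T'\|_3\lesssim\sqrt{\Lambda_N\log(1/\Lambda_N)}\lesssim\varepsilon^{2/3}.
\]
Hence $\P(|T'|>r)\lesssim r^3$ for $r\ge\varepsilon^{1/3}$. Next, for a unit vector $v$ and $K\ge2\sqrt d$, Lemmas \ref{lem:dom} and \ref{A:gamma}(3) give
\[
|\E[J_1F\cdot\theta_{KNv}J_1F]|\lesssim\Lambda_{KN/2}/\Lambda_N .
\]
By \eqref{decay}, we can fix $K$ so that the left side is at most $\frac14$ for large $N$. Since $\|J_1F\|_2\to1$,
\[
K\|v\cdot\nabla J_1F\|_2\ge\|\theta_{KNv}J_1F-J_1F\|_2\ge1 .
\]
So the Gaussian vector $\nabla J_1F$ has a density that is bounded uniformly in $N$. Thus $\P(|\nabla J_1F|\le2r)\lesssim1\wedge r^d\le r^3$, and (c) follows.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{th:Borel}]
Let $g(U)\in L^2$ and $g_N=g\bm1_{\{|g|\le\Lambda_N^{-1/2}\}}$. Then $\E|S_N(g-g_N)|\le2\E|(g-g_N)(U)|=o(\sqrt{\Lambda_N})$. By \eqref{high} and Lemma \ref{A:gamma}(3), the chaoses of $S_N(g_N)$ of order greater than $d$ have total variance $\lesssim\|g_N(U)\|_3^2\Lambda_N^2\lesssim\Lambda_N^{5/3}$. By Lemma \ref{lem:dom}, those of orders $2,\dots,d$ have variance $O(\Lambda_{N,2})=o(\Lambda_N)$, and $\|J_1S_N(g-g_N)\|^2_2=o(\Lambda_N)$. Now apply \eqref{first}.
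\end{proof}

\section{A non-Gaussian limit: proof of Theorem \ref{th:nonCLT}}\label{sec:non}

Here $\Lambda_N\asymp1/N$, and Lemma \ref{A:gamma}(3) gives $\gamma(x)\lesssim1\wedge|x|^{-1}$. Call a centered variable $G$ \emph{negligible} if $|\E[G\,\theta_xG]|\lesssim|x|^{-5/2}$ for $|x|\ge1$. Since $d\ge3$, this implies that $\|N\A_NG\|_2^2\lesssim N^{-1/2}$. By Proposition \ref{pr:cov}, $\sum_{n\ge3}J_ng(U)$ is negligible.

As $f$ is bounded and continuous, each continuous path $\omega$ defines an element $[\omega]=\delta_{\omega_s}(\d y)\,\d s$ of $\HH$. We have $\langle[\omega],\theta_x[\omega']\rangle=L_x(\omega'-\omega)$, where
\[
L_x(\omega)=\int_0^tf(\omega_s+sx/t)\,\d s .
\]
The Feynman--Kac formula reads $U=\EB\,\mathcal E(B)$, with $\mathcal E(\omega)=\exp(W([\omega])-tf(0)/2)$. Hence $J_ng(U)=I_n(k_n)/n!$ for $n=1,2$, where
\[
k_1=\EB\big[\psi_1(B)[B]\big],\qquad k_2=\EB\big[\psi_1(B)[B]\otimes[B]\big]+\EB\big[\psi_2(B,B')[B]\otimes[B']\big],
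\]
with $\psi_1(\omega)=\E[g'(U)\mathcal E(\omega)]$ and $\psi_2(\omega,\omega')=\E[g''(U)\mathcal E(\omega)\mathcal E(\omega')]$. These functions are bounded, and their means are $a_1(g)=0$ and $a_2(g)$. Reflecting the noise shows that $\psi_1$ is even.

For $j=1,3$, the difference between $L_x(\omega)$ and its Taylor polynomial of degree $j-1$ in $\omega$ is
\[
\lesssim\int_0^t|\omega_s|^j(1+|\omega_s|)^4(1+s|x|)^{-4}\,\d s .
\]
If $\omega$ is a bridge or a difference of two bridges, this is $O(|x|^{-1-j/2})$ in every $L^q$.

Apply this with $j=3$ to $\langle k_1,\theta_xk_1\rangle=\EB[\psi_1(B)\psi_1(B')L_x(B'-B)]$. A monomial of degree at most two has degree at most one in $B$ or in $B'$. It contributes nothing, because $\psi_1$ is even and centered. So $J_1g(U)$ is negligible.

Next, $k=k_2-a_2(g)[0]^{\otimes2}$ is a mixture of tensors $[\omega]\otimes[\omega']$ under a signed measure of total mass zero. Thus $\langle k,\theta_xk\rangle$ is an integral of products of two values of $L_x$ against a signed measure of total mass zero. By the case $j=1$ and $L_x(0)\lesssim|x|^{-1}$, these products equal $L_x(0)^2$ up to an error of order $|x|^{-5/2}$ in $L^1$. So $I_2(k)$ is negligible too.

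We have shown that $NS_N(g)-\frac12a_2(g)N\A_NI_2([0]^{\otimes2})\to0$ in $L^2$. Now
\[
N\A_NI_2([0]^{\otimes2})=\int_{[0,1]^d}\big(X_N(v)^2-\E X_N(v)^2\big)\,\d v,\qquad X_N(v)=\sqrt N\,W(\theta_{Nv}[0]).
\]
The right side has the law of $\sum_i\lambda_{N,i}(Z_i^2-1)$, where the $\lambda_{N,i}$ are the eigenvalues of the covariance of the Gaussian field $X_N$. That covariance is $t\int_0^Nf(s(v-w))\,\d s$. It increases to $tc_f|v-w|^{-1}$, which is square integrable because $d\ge3$. So the covariances converge in Hilbert--Schmidt norm, and the ordered eigenvalues converge in $\ell^2$. The theorem follows.\qed

\section{Appendix}

We write $q_N(\xi)=(1+N|\xi|+|\xi|^2)^{-1}$, so that $\Lambda_N=\int q_N\,\d\mu$.

\begin{lemma}\label{A:gamma}
\begin{enumerate}
\item $\Lambda_{N,1}\lesssim\Lambda_N$ for all $N>0$.
\item $\Lambda_{N,2}=o(\Lambda_N)$ as $N\to\infty$.
\item If $f$ is rotation invariant, then $\gamma(x)\lesssim\Lambda_{|x|}$, and $\Lambda_{N,m}\lesssim\Lambda_N^{m\wedge d}$ for all $N>0$ and $m\ne d$.
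\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma_\xi(x)$ be the integrand in the definition of $\gamma$. Then $\gamma_\xi\le(1+|\xi|^2)^{-1}$ and $\int_\R\gamma_\xi\,\d x_j=\pi t/|\xi_j|$. Choosing $j$ with $|\xi_j|$ largest, we see that the average of $\gamma_\xi$ over $[-N,N]^d$ is $\lesssim q_N(\xi)$.

(2) Split $\gamma=\gamma'+\gamma''$, where $\gamma'$ is the integral over $\{\delta\le|\xi|\le1/\delta\}$. By \eqref{Dalang}, $\|\gamma''\|_\infty\to0$ as $\delta\to0$. Also $\gamma^2\le2\gamma'^2+2\|\gamma''\|_\infty\gamma$. So it suffices to show, for fixed $\delta$, that the average of $\gamma'^2$ is $o(\Lambda_N)$. This average is $O(1/N)$, which is enough if $N\Lambda_N\to\infty$.

Otherwise $\int|\xi|^{-1}\mu(\d\xi)<\infty$, by monotone convergence. Since $f\ge0$, for every $\xi_0\in\R^d$,
\[
\int\e^{-|\xi-\xi_0|^2/r^2}\mu(\d\xi)=\int\bm p_{2/r^2}(y)\cos(\xi_0\cdot y)\,f(\d y)\le\int\e^{-|\xi|^2/r^2}\mu(\d\xi).
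\]
The right side is $o(r)$ as $r\to0$, by dominated convergence. Thus balls of radius $r$ have mass $o(r)$ uniformly, and $\mu$ charges no line. So $\mu\otimes\mu$-almost every pair $(\xi,\xi')$ is linearly independent. For such a pair, the average of $\gamma_\xi\gamma_{\xi'}$ is $O(N^{-2})$. It is also $O(1/N)$ uniformly for $\xi,\xi'$ in the annulus. By dominated convergence, the average of $\gamma'^2$ is $o(1/N)=o(\Lambda_N)$.

(3) The function $\gamma$ is radial and does not increase along rays. So $\gamma(x)$ is at most the average of $\gamma$ over the ball of radius $|x|$, which is $\lesssim\Lambda_{|x|}$ by (1). Since $r\Lambda_r$ increases, $\gamma(Nv)\lesssim1\wedge(\Lambda_N/|v|)$ on $[-1,1]^d$. Raise this to the power $m$ and integrate.
\end{proof}

\begin{lemma}\label{A:h}
For $N\ge1$ we have $\Lambda_N\lesssim\|h_N\|^2\le\int_0^tm_N(s)\,\d s\lesssim\Lambda_N$, and for some $c>0$,
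\begin{equation}\label{mN}
m_N(s)\lesssim\int\e^{-c(s+N^2s^2)|\xi|^2}\mu(\d\xi).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi_r\lesssim\bm p_{r^2}$, we have $h_N(s)\lesssim\bm p_\tau$ with $\tau=s(t-s)/t+(Ns/t)^2\gtrsim s+N^2s^2$. This gives \eqref{mN}. The integral over $s\in(0,t)$ of the exponential in \eqref{mN} is $\lesssim q_N(\xi)$, so $\int m_N\lesssim\Lambda_N$. The middle inequality holds because $h_N(s)$ is a probability density. Finally,
\[
\|h_N\|^2=\int\mu(\d\xi)\int_0^t\e^{-s(t-s)|\xi|^2/t}\,|\hat\Pi_1(Ns\xi/t)|^2\,\d s,
\]
and the integrand is bounded below for $s\le tq_N(\xi)$.
\end{proof}

\begin{lemma}\label{A:box}
The average of $|\hat\Pi_1|^2$ over the sphere $\{|k|=r\}$ is $\lesssim(1+r)^{-d-1}$.
\end{lemma}

\begin{proof}
This is classical. On the part of the sphere where $|k_1|$ is the largest coordinate, we have $|\hat\Pi_1(k)|^2\lesssim r^{-2}\prod_{j\ge2}(1\wedge k_j^{-2})$, and the surface measure is $\lesssim\d k_2\cdots\d k_d$. By symmetry, the integral over the sphere is $O(r^{-2})$. Divide by $r^{d-1}$.
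\end{proof}

\end{document}
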